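# The unipotent Torelli theorem for metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the unipotent Torelli conjecture of Cheng and Katz: a pointed bridgeless metric graph is determined by its combinatorial iterated integrals of length at most two. More precisely, every isomorphism of integration algebras is induced by a unique pointed isometry. We also prove their conjectures on the injectivity of the harmonic volume and on hyperelliptic graphs, and an unpointed Torelli theorem. As an application, the tropical Ceresa class of Amini, Corey and Monin vanishes exactly when the graph, with its bridges contracted, is hyperelliptic.

## 1. Introduction

Let $\Gamma$ be a compact connected metric graph. Put $H=H_1(\Gamma,\mathbb Z)$ and $V=H_1(\Gamma,\mathbb R)$. The rank $g$ of $H$ is the genus. The cycle pairing $\langle y,z\rangle=\sum_e\ell(e)y_ez_e$ makes $H$ a Euclidean lattice. Each $y\in V$ defines a 1-form $\omega_y$, equal to $y_e\,dt_e$ on the oriented edge $e$, where $t_e$ is arc length.

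Fix $v\in\Gamma$, and let $J$ be the augmentation ideal of $\mathbb Z\pi_1(\Gamma,v)$. Cheng and Katz [CK] define the *integration algebra* $\mathcal A_k(\Gamma,v)$. It is the ring $\mathbb Z\pi_1(\Gamma,v)/J^{k+1}$ together with the iterated-integral pairing

$$
\mathbb Z\pi_1(\Gamma,v)/J^{k+1}\times\bigoplus_{i\le k}V^{\otimes i}\to\mathbb R,\qquad
(\gamma,\;y_1\otimes\dots\otimes y_i)\mapsto\int_\gamma\omega_{y_1}\cdots\omega_{y_i}.
$$

Here $V^{\otimes i}=(J^i/J^{i+1})\otimes\mathbb R$. An isomorphism of integration algebras is a ring isomorphism that preserves the pairing, acting on the second argument by its associated graded map.

They also define the *harmonic volume*

$$
\mu_{\Gamma,v}\in\mathscr J(H):=\operatorname{Hom}\big(H,\ (V\otimes V)/(H\otimes H)\big).
$$

It sends $[\gamma]$ to the class of the tensor whose pairing with $y\otimes z$ is $\int_\gamma\omega_y\omega_z$.

Write $a\wedge c=a\otimes c-c\otimes a$. For $a\in V$, let $\delta a\in\mathscr J(H)$ be the map $c\mapsto a\wedge c$. The class $\bar\mu_\Gamma$ of $\mu_{\Gamma,v}$ in $\mathscr J(H)/\delta V$ does not depend on $v$ (see §2.3). A lattice isometry $\phi$ acts by $\phi_*\mu=(\phi\otimes\phi)\circ\mu\circ\phi^{-1}$.

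A *hyperelliptic involution* of $\Gamma$ is an isometric involution whose quotient is a tree.

### Previous results

The Torelli theorem for graphs [CV, SW] describes what the lattice $H$ determines. The lattice does not detect Whitney twists, the positions at which blocks are attached, or a base point.

Motivated by the theorem of Hain and Pulte for pointed Riemann surfaces [Ha, Pu], Cheng and Katz proved two results about $\mathcal A_2(\Gamma,v)$.

- If $\Gamma$ is a *known* bridgeless graph of genus at least 2, the algebra determines $v$ up to a finite ambiguity, bounded in terms of the number of blocks.
- If $\Gamma$ is *3-connected*, the algebra determines $\Gamma$, and determines $v$ up to two possibilities.

They conjectured that $\mathcal A_2(\Gamma,v)$ determines every pointed bridgeless graph [CK, Conjecture 1.1]. They also conjectured that the harmonic volume is injective, and they conjectured Corollary C below. Betts and Dogra [BD, §10] analysed the fibres of the closely related non-abelian Kummer maps, again on a fixed graph.

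### New results

**Theorem A.** *Let $(\Gamma,v)$ and $(\Gamma',v')$ be pointed bridgeless metric graphs, and let $k\ge2$. Every isomorphism $\mathcal A_k(\Gamma,v)\to\mathcal A_k(\Gamma',v')$ is induced by a unique isometry $F\colon\Gamma\to\Gamma'$ with $F(v)=v'$.*

The case $k=2$ proves the unipotent Torelli conjecture and, beyond it, identifies all the isomorphisms. There is no restriction on the genus, the vertex connectivity or the edge lengths. For a fixed graph, the ambiguity in the base point is exactly its orbit under the isometry group.

**Theorem B.** *Let $\Gamma,\Gamma'$ be bridgeless metric graphs, and let $\phi\colon H\to H'$ be an isometry of their homology lattices.*

1. *$\phi_*\mu_{\Gamma,v}=\mu_{\Gamma',v'}$ if and only if $\phi$ is induced by an isometry $(\Gamma,v)\to(\Gamma',v')$. This isometry is unique.*
2. *$\phi_*\bar\mu_\Gamma=\bar\mu_{\Gamma'}$ if and only if $\phi$ is induced by an isometry $\Gamma\to\Gamma'$. This isometry is unique if $g\ge2$.*

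Part 1 is the conjectured injectivity of the harmonic volume on isomorphism classes of rigged pointed graphs.

**Corollary C.** *Let $\Gamma$ be 2-connected. Then $\mathcal A_2(\Gamma,v)$ has a nontrivial automorphism acting trivially on $H_1(\Gamma,\mathbb F_2)$ if and only if $\Gamma$ has a hyperelliptic involution fixing $v$.*

Our last result concerns Ceresa classes. Corey, Ellenberg and Li [CEL] defined a tropical Ceresa class. They showed that it vanishes for hyperelliptic graphs and is nonzero for every metric on $K_4$, and they asked whether it can vanish for a non-hyperelliptic tropical curve. For coarser invariants in which the edge lengths are indeterminates, vanishing was characterized in [CL, Ri].

Amini, Corey and Monin [ACM] defined pointed and unpointed classes $\operatorname{Cer}_v(\Gamma)$ and $\overline{\operatorname{Cer}}(\Gamma)$ by tropical Abel–Jacobi theory. Shnidman and Sweeting [SS1, SS2] used these to prove non-vanishing of algebraic cycles, and raised the problem of understanding when the tropical class is nonzero. We determine this for all graphs and all edge lengths.

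**Theorem D.** *Let $\Gamma$ be a metric graph of genus at least 1, and let $\Gamma^\circ$ be obtained by contracting its bridges.*

1. *$\operatorname{Cer}_v(\Gamma)=0$ if and only if $\Gamma^\circ$ has a hyperelliptic involution fixing the image of $v$.*
2. *$\overline{\operatorname{Cer}}(\Gamma)=0$ if and only if $\Gamma^\circ$ has a hyperelliptic involution.*

This answers the question of [CEL] for the class of [ACM]. We do not treat vertex weights, or the comparison between the classes of [CEL] and [ACM].

### Method

We remove one arc from a 2-connected graph and use induction. The difficulty is that the harmonic volume is known only modulo integers.

One component of the harmonic volume is a self-adjoint operator on the homology of the smaller graph. By the maximum principle, its spectrum lies in an interval of length less than 1. For two graphs with the same harmonic volume, the difference of these operators is therefore integral, with spectrum in an interval of length less than 2. We show that it must be an integer scalar.

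This turns a congruence into an equality. The equality allows us to apply induction to the smaller graph, and it then determines where the arc is attached.

## 2. Abel–Jacobi maps and harmonic volume

### 2.1. Graphs and chains

Metric graphs are connected and are considered up to subdivision. We choose models without loop edges in which all points under discussion are vertices. Each edge $e$ is oriented from $e^-$ to $e^+$.

A *circuit* is an embedded circle. Once oriented, it is an element of $H$. A graph is bridgeless if every edge lies on a circuit. It is *2-connected* if it has positive genus and no point disconnects it. The *blocks* of a bridgeless graph are its maximal 2-connected subgraphs.

We use these standard facts [Di, Chapter 3].

- The blocks partition the edges, and two edges lie in the same block exactly when they lie on a common circuit. Thus $H$ is the orthogonal sum of the homology lattices of the blocks.
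- (Ear decomposition.) A 2-connected graph of genus $g\ge2$ has the form $\Delta\cup e$. Here $\Delta$ is 2-connected of genus $g-1$, and $e$ is an arc meeting $\Delta$ exactly in its two distinct endpoints.

The formula for $\langle\ ,\ \rangle$ defines an inner product on all real 1-chains. Let $e^*\in V^*$ be the functional $y\mapsto y_e$.

Functions on graphs will be continuous and affine on edges. The slopes of a function $f$ form a chain $\nabla f$, and $\langle\nabla f,\sigma\rangle=f(\partial\sigma)$ for every chain $\sigma$. The chains $\nabla f$ are exactly those orthogonal to $V$.

We also use the usual decomposition of integral flows.

> **(F)** An integral chain $\sigma$ is a sum, without cancellation on any edge, of oriented circuits and $d$ simple paths, where $d$ is the sum of the positive coefficients of $\partial\sigma$.

If $\sigma=\nabla f$, then $f$ strictly increases along every summand, so no circuits occur.

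### 2.2. Abel–Jacobi maps

Let $\theta=\theta_\Gamma$ be the $V$-valued 1-form with $\langle\theta,y\rangle=\omega_y$ for all $y\in V$. For a chain $\sigma$, the integral $\int_\sigma\theta$ is the orthogonal projection of $\sigma$ to $V$.

An *Abel–Jacobi map* is a continuous map $\iota\colon\Gamma\to V/H$ with $d\iota=\theta$. Such maps exist and differ by translations. Each induces the identity $H\to H_1(V/H,\mathbb Z)=H$. Let $\iota_v$ be the one that vanishes at $v$.

The next lemma is well known [BF].

**Lemma 2.1.** *If $\Gamma$ is bridgeless, its Abel–Jacobi maps are injective.*

*Proof.* Suppose $\iota(p)=\iota(q)$ with $p\ne q$, and let $\sigma$ be a path from $p$ to $q$. Then $\sigma-\int_\sigma\theta$ is an integral chain orthogonal to $V$, with boundary $q-p$. Write it as $\nabla f$. By (F), it is a single path along which $f$ strictly increases, and $f$ is constant on every other edge. A generic intermediate level set of $f$ is then one interior point of an edge. That point separates $\Gamma$, so the edge is a bridge. ∎

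### 2.3. The harmonic volume of an Abel–Jacobi map

For a piecewise linear path $x\colon[0,1]\to V$ with $c=x(1)-x(0)$, put

$$
M(x)=\int_0^1x\otimes dx-c\otimes x(0)\in V\otimes V .
$$

Let $\iota$ be an Abel–Jacobi map and let $\gamma$ be a closed path in $\Gamma$ with class $c\in H$. Lift $\iota\circ\gamma$ to a path $x$ in $V$, and define

$$
\mu_\iota(c)=M(x)\bmod H\otimes H .
$$

This defines an element $\mu_\iota\in\mathscr J(H)$, for the following reasons.

- We have $M(x+a)=M(x)+a\wedge c$. So the choice of lift does not matter modulo $H\otimes H$.
- Reparametrization and backtracking do not change $M$.
- Moving the initial point from $\gamma(0)$ to $\gamma(s)$ adds $c\otimes(x(s)-x(0))$ to both terms in the definition of $M$, and so leaves $M$ unchanged.
- For a concatenation, $M(x_1*x_2)=M(x_1)+M(x_2)+c_2\otimes c_1$.

The first three points show that the value depends only on the free homotopy class of $\gamma$. The fourth shows that it is additive on the fundamental group, so it factors through $H$.

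The first point also gives

$$
\mu_{\iota+a}=\mu_\iota+\delta a\qquad(a\in V).\tag{2.1}
$$

For $\iota=\iota_v$ and a loop at $v$ we may take $x(0)=0$. Then $\langle M(x),y\otimes z\rangle=\int_\gamma\omega_y\omega_z$, so $\mu_{\iota_v}=\mu_{\Gamma,v}$.

**Lemma 2.2.** *If $g\ge2$ and $\delta a=0$, then $a\in H$.*

*Proof.* Write $a=\sum a_ic_i$ in a basis of $H$. For $j\ne i$, the coefficient of $c_i\otimes c_j$ in $a\wedge c_j$ is $a_i$. Hence $a_i\in\mathbb Z$. ∎

All our results will follow from the next theorem. The induction requires arbitrary Abel–Jacobi maps, including those whose image misses the origin.

**Theorem 2.3.** *Let $\Gamma,\Gamma'$ be bridgeless metric graphs with Abel–Jacobi maps $\iota,\iota'$, and let $\phi\colon H\to H'$ be a lattice isometry. Then $\phi_*\mu_\iota=\mu_{\iota'}$ if and only if there is an isometry $F\colon\Gamma\to\Gamma'$ with*

$$
\iota'\circ F=\phi\circ\iota .
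$$

*Such an $F$ is unique, and $F_*=\phi$.*

## 3. Three lemmas

### 3.1. What the lattice determines

A nonzero Euclidean lattice is *indecomposable* if it is not an orthogonal sum of two nonzero sublattices. The following facts belong to the Torelli theory of graphs [CV, SW]. We include a short proof.

**Lemma 3.1.** *Let $\Gamma$ be bridgeless.*

1. *Each $e^*$ is a primitive integral functional on $H$. The set of all the functionals $\pm e^*$ depends only on the Euclidean lattice $H$.*
2. *The homology lattices of the blocks are exactly the indecomposable orthogonal summands of $H$.*

*Proof.* Put $\|y\|_1=\sum_e\ell(e)|y_e|$. For $c\in H$ we have $\langle c,c\rangle\ge\|c\|_1$, with equality for circuits. The triangle inequality and (F) therefore give

$$
\|c\|_1=\min\Big\{\sum_i\langle c_i,c_i\rangle\ :\ c=\sum_ic_i,\ \ c_i\in H\Big\}.\tag{3.1}
$$

By homogeneity and continuity, the Euclidean lattice determines $\|\cdot\|_1$ on $V$.

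(1) This norm fails to be differentiable exactly on the union of the hyperplanes $\ker e^*$. So the lattice determines these hyperplanes. Each $e^*$ takes the value 1 on some circuit. It is therefore primitive, and is determined up to sign by its kernel.

(2) Let $H=K\oplus L$ be an orthogonal decomposition, and take $y\in K$ and $z\in L$. Projecting the summands in (3.1) to $K$ and $L$ gives

$$
\|y\pm z\|_1\ge\|y\|_1+\|z\|_1
$$

for both signs. Hence $y$ and $z$ have disjoint supports.

A circuit is not a sum of two nonzero cycles with disjoint supports, so every circuit lies in $K$ or in $L$. Two circuits sharing an edge lie in the same summand. Given two circuits in one block, some circuit shares an edge with each. So the lattice of each block lies in $K$ or in $L$.

Thus every orthogonal summand is a sum of block lattices. Applied to a single block, the same argument shows that its lattice is indecomposable. ∎

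### 3.2. Integral operators with narrow spectrum

The proof of the next lemma uses the classical device, going back to Fekete, of an integer polynomial with supremum norm less than 1.

**Lemma 3.2.** *Let $\Lambda$ be an indecomposable Euclidean lattice. Let $D$ be a self-adjoint operator on $\Lambda\otimes\mathbb R$ with $D\Lambda\subset\Lambda$. If the spectrum of $D$ lies in an interval of length less than 2, then $D$ is an integer multiple of the identity.*

*Proof.* Replace $D$ by $\pm D+m$, with $m\in\mathbb Z$, so that the midpoint of its extreme eigenvalues lies in $[0,\frac12]$. The spectrum then lies in $(-1,\frac32)$.

The polynomial $R(t)=t(t+1)(t-1)^2$ satisfies $|R|<1$ on this interval:

- on $(-1,0]$, we have $|t(t+1)|\le\frac14$ and $(t-1)^2<4$;
- on $[0,1]$, we have $|R(t)|=t(1-t)(1-t^2)\le\frac14$;
- on $[1,\frac32]$, we have $0\le R(t)\le R(\frac32)=\frac{15}{16}$.

So the powers of $R(D)$ tend to zero. They are integer matrices in a basis of $\Lambda$, so they are eventually zero. Every eigenvalue of $D$ is therefore a root of $R$ in $(-1,\frac32)$, that is, 0 or 1.

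Hence $D$ is an orthogonal projection, and $\Lambda=D\Lambda\oplus(1-D)\Lambda$ is an orthogonal decomposition. Indecomposability gives $D=0$ or $D=1$. ∎

### 3.3. Functions with two sources and two sinks

Let $f$ be a function on a metric graph $\Delta$. Define an operator $T_f$ on $H_1(\Delta,\mathbb R)$ by $T_fc=\int_cf\,\theta_\Delta$. Equivalently,

$$
\langle T_fc,y\rangle=\sum_ec_ey_e\int_ef\,d\ell ,
$$

where $d\ell$ is the length measure. This is the weighted cycle pairing of [CK, §7]. The operator $T_f$ is self-adjoint and linear in $f$, and

$$
T_1=\mathrm{id},\qquad \min f\le T_f\le\max f.\tag{3.2}
$$

For a circuit $c$, the number $\langle T_fc,c\rangle$ is the integral of $f\,d\ell$ over that circuit.

**Lemma 3.3.** *Let $\Delta$ be 2-connected of genus at least 2. Let $w$ be a function on $\Delta$ with integer slopes such that*

$$
\partial\nabla w=q_1+q_2-p_1-p_2
$$

*for four points, not necessarily distinct. If $T_w=0$, then $w=0$.*

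*Proof.* The integral of $w\,d\ell$ over every circuit is zero, so it suffices to show that $w$ is constant. Suppose instead that $m_0=\min w<m_1=\max w$. Write $L_t=w^{-1}(t)$.

By (F), $\nabla w$ is a sum of at most two paths along which $w$ strictly increases. On all other edges $w$ is constant.

Let $t\in(m_0,m_1)$ be a value not taken at any vertex. Then $L_t$ is a finite set of interior points of edges, and it separates $\Delta$. Since there are no bridges, it has at least two points. Each path contributes at most one point. Hence there are exactly two paths $P_1,P_2$, they share no edge, and each runs from level $m_0$ to level $m_1$.

For $t\in[m_0,m_1]$, let $\pi_i(t)$ be the point of $P_i$ at level $t$. Off $P_1\cup P_2$ the function $w$ is locally constant. So a component of $L_t$ can meet the closure of its complement only at $\pi_1(t)$ or $\pi_2(t)$. Since $\Delta$ is connected, each component contains at least one of these two points.

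The set $L_{m_0}$ is connected. Otherwise its component containing $\pi_1(m_0)$ would be joined to the rest of $\Delta$ only by the first edge of $P_1$, which would be a bridge. Likewise $L_{m_1}$ is connected.

*Claim: if $m_0\le s<t\le m_1$ and both $L_s$ and $L_t$ are connected, then $s<0<t$.*

Go up $P_1$ from level $s$ to level $t$, cross $L_t$ by a simple path, go down $P_2$, and cross $L_s$ by a simple path. Either crossing may be trivial. This closed path repeats no edge, so it is an edge-disjoint union of circuits. The integral of $w\,d\ell$ over it is therefore zero. Along it, $w$ is nonconstant and takes values in $[s,t]$. This proves the claim.

The claim gives $m_0<0<m_1$. Hence $L_{m_0}$ and $L_{m_1}$ contain no circuit, and they are trees.

Now let $m_0<t<m_1$. If $L_t$ were connected, the claim for the pairs $(m_0,t)$ and $(t,m_1)$ would give both $t>0$ and $t<0$. So $L_t$ has two components, each attached to the rest of $\Delta$ at the single point $\pi_i(t)$. Since no point disconnects $\Delta$, each component consists of that point alone.

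Thus $\Delta$ consists of two disjoint trees joined by two arcs with disjoint interiors. It has genus 1, a contradiction. ∎

## 4. Proof of Theorem 2.3

Use $\phi$ to identify $H'$ with $H$. If an isometry $F$ satisfies $\iota'\circ F=\iota$, then $F_*=\mathrm{id}$, and $\mu_\iota=\mu_{\iota'}$ by definition. Lemma 2.1 shows that $F$ is unique.

Conversely, assume $\mu_\iota=\mu_{\iota'}$. We construct $F$ by induction on $g$.

If $g=0$, both graphs are points. If $g=1$, both are circles of length $\langle c,c\rangle$, where $c$ generates $H$. The maps $\iota,\iota'$ are then constant-speed homeomorphisms onto $V/H$, and we take $F=(\iota')^{-1}\circ\iota$.

Assume from now on that $g\ge2$.

### 4.1. Graphs with several blocks

Suppose $\Gamma$ has blocks $B_1,\dots,B_r$ with $r\ge2$. By Lemma 3.1(2), we can number the blocks of $\Gamma'$ as $B_1',\dots,B_r'$ so that $B_i$ and $B'_i$ have the same lattice $H_i\subset H$. Put $V_i=H_i\otimes\mathbb R$ and $W_i=\bigoplus_{j\ne i}V_j$.

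On $B_i$ we have $\theta_\Gamma=\theta_{B_i}$. Hence

$$
\iota|_{B_i}=\kappa_i+a_i \pmod H,
$$

where $\kappa_i$ is an Abel–Jacobi map of $B_i$ and $a_i\in W_i$ is a constant. For $c\in H_i$ this gives

$$
\mu_\iota(c)=\mu_{\kappa_i}(c)+a_i\wedge c .
$$

Define $\kappa_i'$ and $a_i'$ in the same way.

Since $H=H_i\oplus(H\cap W_i)$, we can compare the components of $\mu_\iota(c)=\mu_{\iota'}(c)$ separately. The component in $V_i\otimes V_i$ gives $\mu_{\kappa_i}=\mu_{\kappa_i'}$. The component in $W_i\otimes V_i$ gives $(a_i-a_i')\otimes c\in H\otimes H$. Taking $c$ primitive, we obtain $a_i-a_i'\in H$.

By induction there are isometries $F_i\colon B_i\to B_i'$ with $\kappa_i'\circ F_i=\kappa_i$. Therefore $\iota'\circ F_i=\iota|_{B_i}$, and in particular $\iota(\Gamma)=\iota'(\Gamma')$.

By Lemma 2.1, $F=(\iota')^{-1}\circ\iota$ is a homeomorphism. It restricts to $F_i$ on each block, so it preserves lengths and is an isometry.

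### 4.2. Two-connected graphs

Now suppose that $\Gamma$ is 2-connected. By Lemma 3.1(2), so is $\Gamma'$.

**Step 1: matching ears.** Take an ear decomposition $\Gamma=\Delta\cup e$. Regard $e$ as a single edge, oriented from $q$ to $p$, where $p\neq q$. Put

$$
\lambda=e^*,\qquad V_0=\ker\lambda,\qquad H_0=H\cap V_0=H_1(\Delta,\mathbb Z).
$$

The lattice $H_0$ is indecomposable by Lemma 3.1(2).

By Lemma 3.1(1), some edges $f$ of $\Gamma'$ satisfy $f^*=\pm\lambda$. Let $\Delta'$ be the union of all the other closed edges. The integral cycles supported on $\Delta'$ are exactly the elements of $H_0$.

If $f$ is an edge of $\Delta'$, then $f^*$ is primitive and different from $\pm\lambda$, so it does not vanish on $H_0$. Thus $f$ lies on a circuit of $\Delta'$. It follows that the components of $\Delta'$ are bridgeless, and $H_0$ is the orthogonal sum of the lattices of all their blocks. As $H_0$ is indecomposable, $\Delta'$ is 2-connected.

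Contracting $\Delta'$ to a point gives a bridgeless graph of genus 1, which is a circle. So the remaining edges form a single arc meeting $\Delta'$ only at its endpoints. Regard it as one edge $e'$, oriented from $q'$ to $p'$ so that $(e')^*=\lambda$.

**Step 2: the potential of an ear.** Let $n\in V$ be the vector with $n\perp V_0$ and $\lambda(n)=1$. Put $\rho=\langle n,n\rangle$, so that $\lambda=\langle\,\cdot\,,n\rangle/\rho$.

As a chain on $\Gamma$, we have $n=e+j$, where $j$ is a real chain on $\Delta$. It satisfies

$$
\partial j=q-p,\qquad j\perp V_0,\qquad \rho=\ell(e)+\langle j,j\rangle.\tag{4.1}
$$

Hence $j=\rho\,\nabla h$ for a function $h$ on $\Delta$, unique up to an additive constant.

At every vertex other than $q$, the outgoing slopes of $h$ have nonnegative sum. If $h$ attains its maximum at such a vertex, it also attains it at all neighbouring vertices. Since $\Delta$ is connected, $\max h=h(q)$. Similarly $\min h=h(p)$. Therefore

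$$
\max h-\min h=\langle\nabla h,j\rangle=\frac{\langle j,j\rangle}{\rho}<1.\tag{4.2}
$$

The same vector $n$, written as a chain on $\Gamma'$, is $e'+j'$ with $j'=\rho\,\nabla h'$. The analogues of (4.1) and (4.2) hold for $j'$ and $h'$.

**Step 3: removing the integer ambiguity.** Decomposing $\theta_\Gamma$ along $V=V_0\oplus\mathbb Rn$ gives

$$
\theta_\Gamma|_\Delta=\theta_\Delta+n\,dh .
$$

Choose a lift to $V$ of the value of $\iota$ at one point of $\Delta$. This choice fixes the additive constant in $h$ and an Abel–Jacobi map $\kappa\colon\Delta\to V_0/H_0$ such that

$$
\iota|_\Delta=\kappa+hn\pmod H .
$$

Since $\lambda(H)=\mathbb Z$, changing the lift allows us to add any integer to $h$, with a corresponding translation of $\kappa$. Choose $\kappa'$ and $h'$ in the same way.

Let $\gamma$ be a closed path in $\Delta$ with class $c\in H_0$, and let $x_0$ be a lift of $\kappa\circ\gamma$ to $V_0$. Then $x=x_0+(h\circ\gamma)\,n$ lifts $\iota\circ\gamma$. Along $\gamma$ we have

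$$
\int h\,dx_0=T_hc,\qquad \int x_0\,dh=h(\gamma(0))\,c-T_hc,\qquad \int h\,dh=0 .
$$

The second identity is integration by parts. Substituting into the definition of $M$ gives

$$
M(x)=M(x_0)+n\wedge T_hc .
$$

Do the same for a closed path in $\Delta'$ with the same class $c$. Put $D=T_h-T_{h'}$, a self-adjoint operator on $V_0$. The hypothesis $\mu_\iota(c)=\mu_{\iota'}(c)$ becomes

$$
M(x_0)-M(x_0')+n\wedge Dc\ \in\ H\otimes H.\tag{4.3}
$$

The first two terms lie in $V_0\otimes V_0$. Applying $\lambda\otimes\mathrm{id}$ to (4.3) therefore gives $Dc\in H$. Thus $DH_0\subset H_0$.

By (3.2), the spectrum of $D$ lies in the interval

$$
[\,\min h-\max h',\ \max h-\min h'\,].
$$

By (4.2), this interval has length less than 2. Lemma 3.2 gives $D=m\cdot\mathrm{id}$ for some $m\in\mathbb Z$.

Change the lift used for $\Gamma'$ so that $h'$ is replaced by $h'+m$. With this choice,

$$
T_h=T_{h'}.\tag{4.4}
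$$

Relation (4.3) holds for the new choice too, now with $D=0$. Since $H_0$ is a direct summand of $H$, we have $(H\otimes H)\cap(V_0\otimes V_0)=H_0\otimes H_0$. Hence $\mu_\kappa=\mu_{\kappa'}$.

By induction, there is an isometry $\Delta\to\Delta'$ inducing the identity on $H_0$. Use it to identify $\Delta'$ with $\Delta$.

**Step 4: locating the ear.** Choose $z\in H$ with $\lambda(z)=1$, and write $z=n+y$ with $y\in V_0$. As a chain on $\Gamma$, $z$ is $e+j+y$. As a chain on $\Gamma'$, it is $e'+j'+y$. Both chains are integral, so

$$
j-j'\ \text{is an integral chain on }\Delta,\qquad \partial(j-j')=q+p'-p-q'.
$$

Suppose $g\ge3$, so that $\Delta$ has genus at least 2. The function $w=\rho(h-h')$ satisfies $\nabla w=j-j'$, and $T_w=0$ by (4.4). Lemma 3.3 gives $w=0$, so $j=j'$.

Suppose $g=2$, so that $\Delta$ is a circle. The integral chain $j-j'$ is orthogonal to $V_0$, so the integral of $\theta_\Delta$ over it is zero. This gives $\kappa(q)-\kappa(p)=\kappa(q')-\kappa(p')$. After composing our identification of $\Delta'$ with $\Delta$ with a rotation, which acts trivially on $H_0$, we may assume $p'=p$ and $q'=q$. Now $j-j'$ is a cycle orthogonal to all cycles, so again $j=j'$.

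In both cases, (4.1) gives $q-p=q'-p'$ as 0-chains. Since $p\ne q$, we have $p'=p$ and $q'=q$. It also gives

$$
\ell(e)=\rho-\langle j,j\rangle=\ell(e').
$$

So the identification of $\Delta$ with $\Delta'$ extends to an isometry $F\colon\Gamma\to\Gamma'$ taking $e$ to $e'$. The map $F_*$ fixes $V_0$ pointwise and fixes $n$, so $F_*=\mathrm{id}$.

Finally, $\iota'\circ F$ is an Abel–Jacobi map of $\Gamma$, so it equals $\iota+a$ for some $a\in V$. Its harmonic volume is $\mu_{\iota'}=\mu_\iota$. By (2.1) and Lemma 2.2, $a\in H$. Thus $\iota'\circ F=\iota$, which completes the proof of Theorem 2.3. ∎

## 5. The Torelli theorems

**Proof of Theorem B.** (1) If $\phi_*\mu_{\Gamma,v}=\mu_{\Gamma',v'}$, Theorem 2.3 gives an isometry $F$ with $F_*=\phi$ and $\iota_{v'}\circ F=\phi\circ\iota_v$. Then $\iota_{v'}(F(v))=0$, so $F(v)=v'$ by Lemma 2.1. Conversely, every pointed isometry inducing $\phi$ satisfies $\iota_{v'}\circ F=\phi\circ\iota_v$. Theorem 2.3 then gives the equality of harmonic volumes and the uniqueness of $F$.

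(2) By (2.1), the equality $\phi_*\bar\mu_\Gamma=\bar\mu_{\Gamma'}$ holds exactly when $\phi_*\mu_\iota=\mu_{\iota'}$ for some Abel–Jacobi maps $\iota,\iota'$. In that case Theorem 2.3 gives an isometry inducing $\phi$. Conversely, if $F$ induces $\phi$, take $\iota'=\phi\circ\iota\circ F^{-1}$.

For uniqueness, let $F$ be an isometry of $\Gamma$ with $F_*=\mathrm{id}$. Then $\iota\circ F=\iota+a$ with $\delta a=0$. If $g\ge2$, Lemmas 2.2 and 2.1 give $F=\mathrm{id}$. ∎

**Proof of Theorem A.** We use the standard formula [CK, §3]

$$
\int_{(\gamma_1-1)\cdots(\gamma_r-1)}\omega_{y_1}\cdots\omega_{y_i}=
\begin{cases}0,&i<r,\\ \prod_{s=1}^r\langle[\gamma_s],y_s\rangle,&i=r.\end{cases}\tag{5.1}
$$

Let $\Phi\colon\mathcal A_k(\Gamma,v)\to\mathcal A_k(\Gamma',v')$ be an isomorphism. The augmentation ideal of the truncated ring is its set of nilpotent elements, so $\Phi$ preserves it. Let $\phi\colon H\to H'$ be the induced map on $J/J^2$. The associated graded map of $\Phi$ is $\bigoplus\phi^{\otimes i}$. Since $\Phi$ preserves integrals of length one, $\phi$ is an isometry.

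Given a loop $\gamma$ at $v$, choose a loop $\gamma'$ at $v'$ with $[\gamma']=\phi[\gamma]$. Then $\Phi(\gamma)=\gamma'+\eta$ with $\eta\in (J')^2$. By (5.1), the length-two integrals over $\eta$ are given by pairing with an element of $H'\otimes H'$. Since $\Phi$ preserves integrals of length two, we obtain $\phi_*\mu_{\Gamma,v}=\mu_{\Gamma',v'}$.

By Theorem B, a unique pointed isometry $F$ induces $\phi$. It also induces an isomorphism $F_\#$ of integration algebras, with the same associated graded map as $\Phi$. For any $\alpha\in\mathcal A_k(\Gamma,v)$, all integrals of length at most $k$ over $\beta=\Phi(\alpha)-F_\#(\alpha)$ therefore vanish.

Suppose $\beta\in(J')^r$ with $r\le k$. By (5.1), its class in $(J')^r/(J')^{r+1}=(H')^{\otimes r}$ pairs to zero with $(V')^{\otimes r}$. Hence $\beta\in(J')^{r+1}$. Starting from $r=0$, we conclude that $\beta=0$. Thus $\Phi=F_\#$. ∎

For an isometric involution $F$, the space $H_1(\Gamma/F,\mathbb R)$ is isomorphic to the subspace of $V$ fixed by $F_*$. So $F$ is hyperelliptic exactly when $F_*=-\mathrm{id}$.

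**Proposition 5.1.** *Let $\Gamma$ be bridgeless of genus at least 1.*

1. *$2\mu_{\Gamma,v}=0$ if and only if $\Gamma$ has a hyperelliptic involution fixing $v$.*
2. *$2\bar\mu_\Gamma=0$ if and only if $\Gamma$ has a hyperelliptic involution.*

*Proof.* The isometry $\phi=-\mathrm{id}$ acts on $\mathscr J(H)$ as $-1$. The two "if" statements follow from Theorem B.

Suppose $2\mu_\iota=0$ for some Abel–Jacobi map $\iota$. Theorem 2.3 gives an isometry $F$ with $\iota\circ F=-\iota$ and $F_*=-\mathrm{id}$. By Lemma 2.1, $F^2=\mathrm{id}$, so $F$ is a hyperelliptic involution. If $\iota=\iota_v$, then $F(v)=v$. This proves (1).

For (2), write $2\mu_{\Gamma,v}=\delta a$ and apply the same argument to $\iota=\iota_v-a/2$. ∎

**Proof of Corollary C.** A hyperelliptic involution fixing $v$ induces an automorphism that acts as $-1$ on $H$. This automorphism is nontrivial and acts trivially on $H/2H$.

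Conversely, let $\Phi$ be a nontrivial automorphism whose action $\phi$ on $H$ is trivial modulo 2. By Theorems A and B, $\phi\ne\mathrm{id}$ and $\phi_*\mu_{\Gamma,v}=\mu_{\Gamma,v}$.

For a circuit $c$, the cycle $\phi c$ has an odd coefficient on every edge of $c$, and it has the same norm as $c$. Hence $\phi c=\pm c$. Circuits span $H$, so $\phi^2=\mathrm{id}$. Thus $(\mathrm{id}+\phi)/2$ is an orthogonal projection preserving $H$. As $H$ is indecomposable, $\phi=-\mathrm{id}$.

Therefore $2\mu_{\Gamma,v}=0$, and Proposition 5.1 applies. ∎

**Remark 5.2 (sharpness).**

1. Theorem A fails for $k=1$, because $\mathcal A_1(\Gamma,v)$ depends only on the lattice $H$.
2. The form $\theta$ vanishes on bridges, so contracting them changes neither the integration algebras nor the harmonic volume. For an arbitrary metric graph, $\mathcal A_2$ therefore determines exactly the pointed graph with its bridges contracted.
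3. No multiple $m\mu_{\Gamma,v}$ with $m\ge2$ is a complete invariant. Let $\Gamma$ be a figure eight with node $v$, and let $v'$ lie a fraction $1/m$ of the way around a loop $c$. By (2.1), $\mu_{\Gamma,v}-\mu_{\Gamma,v'}=\delta(c/m)$, which is killed by $m$. The two pointed graphs are not isometric.

## 6. The tropical Ceresa class

In this section $\Gamma$ may have bridges. We first recall the explicit description of the Ceresa class in [ACM, Theorem 6.4], in the form given in [SS2, §2].

Let $H^*=\operatorname{Hom}(H,\mathbb Z)$, and let $Q\colon V\to V^*$ be the isomorphism given by the cycle pairing. Define

$$
N\colon\wedge^2V\otimes V^*\to V\otimes\wedge^2V^*,\qquad
(y\wedge z)\otimes b\mapsto y\otimes(Qz\wedge b)-z\otimes(Qy\wedge b).
$$

The tropical intermediate Jacobian is

$$
\mathrm{JH}=(V\otimes\wedge^2V^*)\big/N(\wedge^2H\otimes H^*).
$$

Choose a spanning tree. For an edge $e$ outside the tree, let $a_e\in H$ be its fundamental cycle, with coefficient 1 on $e$. For an edge in the tree, put $a_e=0$. Then $\sum_ea_e\otimes e^*$ is the identity of $V$.

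For a vertex $u$, let $\xi_u\in V$ be the integral of $\theta$ along the tree path from $v$ to $u$. Thus $Q\xi_u$ is the signed sum of the functionals $\ell(e)e^*$ along that path. The pointed Ceresa class $\operatorname{Cer}_v(\Gamma)\in\mathrm{JH}$ is represented by

$$
\mathfrak c=\sum_ea_e\otimes\big(e^*\wedge Q(\xi_{e^-}+\xi_{e^+})\big).
$$

The unpointed class $\overline{\operatorname{Cer}}(\Gamma)$ is its image modulo the subspace

$$
U=\Big\{\sum_ea_e\otimes(e^*\wedge b)\ :\ b\in V^*\Big\}.
$$

The next proposition is the analogue for graphs of Harris's relation between the Ceresa cycle and twice the harmonic volume [Hr].

**Proposition 6.1.** *The map $N$ is an isomorphism. Its inverse induces an injection $\mathrm{JH}\to\mathscr J(H)$ that sends $\operatorname{Cer}_v(\Gamma)$ to $2\mu_{\Gamma,v}$ and sends the image of $U$ onto $\delta V$.*

*Proof.* Identify $V^*$ with $V$ by $Q$. An element of $\ker N$ is a 3-tensor that is antisymmetric in its first two slots and symmetric in its last two. Such a tensor is zero. The source and target of $N$ have the same dimension, so $N$ is an isomorphism.

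We have $\wedge^2V\otimes V^*=\operatorname{Hom}(H,\wedge^2V)$ and $\wedge^2V\cap(H\otimes H)=\wedge^2H$. Hence $N^{-1}$ induces an injection $\mathrm{JH}\to\mathscr J(H)$.

Put $d_e=\int_e\theta$. Then

$$
d_e=\xi_{e^+}+a_e-\xi_{e^-},\qquad Qd_e=\ell(e)e^*.
$$

Define

$$
S=\sum_e\big(\xi_{e^-}\wedge d_e-a_e\wedge\xi_{e^+}\big)\otimes e^*\ \in\ \operatorname{Hom}(H,\wedge^2V).
$$

We show that $S$ represents $2\mu_{\Gamma,v}$ and that $NS=\mathfrak c$.

Let $f$ be an edge outside the tree. Consider the loop that follows the tree from $v$ to $f^-$, crosses $f$, and returns to $v$ in the tree. Let $x$ be the lift of its Abel–Jacobi image with $x(0)=0$. Before crossing $f$, the path $x$ passes through points $\xi_u$. After crossing $f$, it passes through points $\xi_u+a_f$. On the segment from $\xi_{e^-}$ to $\xi_{e^-}+d_e$, the integral of $x\wedge dx$ is $\xi_{e^-}\wedge d_e$. Therefore

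$$
\int x\wedge dx=\sum_ee^*(a_f)\,\xi_{e^-}\wedge d_e-a_f\wedge\xi_{f^+}=S(a_f).
$$

Also $2M(x)=\int x\wedge dx+a_f\otimes a_f$. The cycles $a_f$ form a basis of $H$, so $S$ represents $2\mu_{\Gamma,v}$.

Now fix an edge $e$, and abbreviate $s=\xi_{e^-}$, $t=\xi_{e^+}$, $a=a_e$ and $[y]=Qy\wedge e^*$. We have $[d_e]=0$, so $[s]=[t]+[a]$. The contribution of $e$ to $NS$ is

$$
-(t+a-s)\otimes[s]-a\otimes[t]+t\otimes[a]
=s\otimes[s]-t\otimes[t]-a\otimes[s+t].
$$

Summed over all edges, the first two terms on the right give

$$
\sum_u\xi_u\otimes\Big(Q\xi_u\wedge\Big(\sum_{e^-=u}e^*-\sum_{e^+=u}e^*\Big)\Big).
$$

This is zero, because the innermost difference vanishes on every cycle. The third terms sum to $\mathfrak c$. Thus $NS=\mathfrak c$.

Finally, for $y\in V$, the element $\delta y$ is represented by $\sum_e(y\wedge a_e)\otimes e^*$. Its image under $N$ is

$$
y\otimes\sum_eQa_e\wedge e^*+\sum_ea_e\otimes(e^*\wedge Qy).
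$$

The first term vanishes, since $\sum_eQa_e\otimes e^*$ is the cycle pairing, which is symmetric. The second term runs through $U$ as $y$ runs through $V$. ∎

**Proof of Theorem D.** By Proposition 6.1, $\operatorname{Cer}_v(\Gamma)=0$ exactly when $2\mu_{\Gamma,v}=0$, and $\overline{\operatorname{Cer}}(\Gamma)=0$ exactly when $2\bar\mu_\Gamma=0$. Contracting bridges does not change these harmonic volumes. Apply Proposition 5.1 to $\Gamma^\circ$. ∎

We end with a consequence for algebraic curves. Let $R$ be a Henselian discrete valuation ring with fraction field $K$ and residue characteristic zero. Let $C/K$ be a smooth projective curve with a semistable model whose special fibre has smooth, geometrically irreducible components. Let $\Gamma$ be the metrized dual graph, and assume it has positive genus. Let $P\in C(K)$ reduce to a smooth point of the component $v$.

Shnidman and Sweeting prove that if the Gross–Schoen modified diagonal cycle based at $P$ has finite order in $\mathrm{CH}_1(C^3_{\overline K})$, then the order of $\operatorname{Cer}_v(\Gamma)$ divides that order [SS1, Corollary B]. Combining their result with Theorem D gives the following.

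**Corollary 6.2.** *If the modified diagonal cycle based at $P$ is zero in $\mathrm{CH}_1(C^3_{\overline K})$, with integer coefficients, then $\Gamma^\circ$ has a hyperelliptic involution fixing the image of $v$.*

## References

[ACM] O. Amini, D. Corey, L. Monin, *Tropical Abel–Jacobi theory*, arXiv:2504.14415.

[BD] L. A. Betts, N. Dogra, *The local theory of unipotent Kummer maps and refined Selmer schemes*, arXiv:1909.05734.

[BF] M. Baker, X. Faber, *Metric properties of the tropical Abel–Jacobi map*, J. Algebraic Combin. 33 (2011); arXiv:0905.1679.

[CEL] D. Corey, J. Ellenberg, W. Li, *The Ceresa class: tropical, topological, and algebraic*, arXiv:2009.10824.

[CK] R. Cheng, E. Katz, *Combinatorial iterated integrals and the harmonic volume of graphs*, arXiv:1709.01175.

[CL] D. Corey, W. Li, *The Ceresa class and tropical curves of hyperelliptic type*, arXiv:2204.06316.

[CV] L. Caporaso, F. Viviani, *Torelli theorem for graphs and tropical curves*, Duke Math. J. 153 (2010); arXiv:0901.1389.

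[Di] R. Diestel, *Graph Theory*, Graduate Texts in Mathematics 173, Springer.

[Ha] R. Hain, *The geometry of the mixed Hodge structure on the fundamental group*, in Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 2 (1987).

[Hr] B. Harris, *Harmonic volumes*, Acta Math. 150 (1983).

[Pu] M. Pulte, *The fundamental group of a Riemann surface: mixed Hodge structures and algebraic cycles*, Duke Math. J. 57 (1988).

[Ri] C. Ritter, *The Ceresa period from tropical homology*, arXiv:2405.07402.

[SS1] A. Shnidman, N. Sweeting, *Nonvanishing of modified diagonal classes via semistable reduction*, arXiv:2612.00336.

[SS2] A. Shnidman, N. Sweeting, *Griffiths non-vanishing in families of triple products of curves*, arXiv:2612.00332.

[SW] Y. Su, D. G. Wagner, *The lattice of integer flows of a regular matroid*, J. Combin. Theory Ser. B 100 (2010).
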